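\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short Proofs for Nearly Diagonal Book Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{book} $B_n$ is the union of $n$ triangles on one edge. It is conjectured that the Ramsey number $R(B_{n-1},B_n)$ always equals $4n-1$, and Chung and Wesley recently confirmed this for four infinite families of $n$ by four separate computations. We give short proofs of all four results. Three of them follow from one counting argument: a normalized symmetric Hadamard matrix of order $4\ell$ whose diagonal is, apart from two entries, the negative of a row settles both $n=\ell$ and $n=2\ell$, and Paley's two constructions supply such matrices. The fourth follows from a single matrix identity.
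\end{abstract}

\section{Introduction}

For graphs $G_1$ and $G_2$, the \emph{Ramsey number} $R(G_1,G_2)$ is the least $N$ such that every two-coloring of the edges of $K_N$ has a copy of $G_1$ in the first color or a copy of $G_2$ in the second. We consider the \emph{books} $B_n=K_2+\overline{K_n}$. In 1978, Rousseau and Sheehan \cite{RS} proved that
\begin{equation}\label{EqUB}
R(B_{n-1},B_n)\le 4n-1 \qquad (n\ge 2).
\end{equation}
Equality was established for $n\le 21$ by Lidick\'y, McKinley, Pfender, and Van Overberghe \cite{LMPV}. Wesley \cite{Wesley} established it for $n\le20$ and whenever $2n-1$ is a prime power congruent to $1$ modulo $4$, and he proposed the following.

\begin{conjecture}\label{Conj}
Equality holds in \eqref{EqUB} for every $n$.
\end{conjecture}

Chung and Wesley \cite{CW} proved the conjecture for four infinite families, following work with Du \cite{CDW} on AI-assisted discovery. Their paper also surveys the other known cases.

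\subsection{Main results}

We reprove the four main theorems of \cite{CW}, keeping their numbering. In each case $R(B_{n-1},B_n)=4n-1$.

\begin{theorem}\label{ThmA}
Conjecture \ref{Conj} holds for $n$ if there is a conference graph on $2n-1$ vertices, and so if $2n-1\equiv1\pmod 4$ is a prime power.
\end{theorem}

\begin{theorem}\label{ThmB}
Conjecture \ref{Conj} holds for $n$ if there is a conference graph on $n-1$ vertices, and so if $n-1\equiv1\pmod 4$ is a prime power.
\end{theorem}

\begin{theorem}\label{ThmC}
Conjecture \ref{Conj} holds for $n=(Q+1)/2$ if $Q>3$ is a prime power and $Q\equiv3\pmod 8$.
\end{theorem}

\begin{theorem}\label{ThmD}
Conjecture \ref{Conj} holds for $n=(mr+1)/2$ if $r\ge7$ is a prime power, $r\equiv3\pmod4$, and $m=(r-1)/2$.
\end{theorem}

In \cite{CW}, each theorem has its own Seidel matrix, whose square is computed block by block. Theorem \ref{ThmC} also needs a Legendre pair, and Theorem \ref{ThmD} needs several pages of difference counts. Our main observation is that the first three theorems have a common source. Recall that a \emph{Hadamard matrix} is a square $\pm1$ matrix with pairwise orthogonal rows.

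\begin{definition}
A symmetric Hadamard matrix $H$ is \emph{marked} if it has two indices, called $\infty$ and $0$, such that row $\infty$ is all ones, $H_{00}=-1$, and
\[
H_{ii}=-H_{0i}\qquad\text{for all } i\ne\infty,0.
\]
\end{definition}

\begin{theorem}\label{ThmMarked}
If there is a marked Hadamard matrix of order $4\ell\ge8$, then Conjecture \ref{Conj} holds for $n=\ell$ and for $n=2\ell$.
\end{theorem}

For $n=\ell$ we delete two rows and columns. For $n=2\ell$ we apply Sylvester's doubling, delete two rows and columns, and recolor one edge. Theorems \ref{ThmA}--\ref{ThmC} follow because two classical Hadamard matrices of Paley \cite{Paley} are marked. For Theorem \ref{ThmD} we use the graph of \cite{CW}, with a minor change, and split its matrix into three commuting pieces. The square then has a closed form, which replaces the difference counts.

We claim no new values of $R(B_{n-1},B_n)$, and the graphs are in essence those of \cite{CW}. The contribution is Theorem \ref{ThmMarked} and the shorter proofs. Symmetric Hadamard matrices of another kind, those with constant diagonal, were used by Dai and Lin \cite{DL} for $R(B_{n-2},B_n)$. Apart from \eqref{EqUB}, which \cite{CW} also quotes, we rely only on textbook facts about squares in finite fields.

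Section \ref{SecPrelim} collects the tools, Section \ref{SecProofs} contains the proofs, and Section \ref{SecDisc} gives some closing remarks.

\section{Hadamard, conference, and Paley matrices}\label{SecPrelim}

We use the colors $+1$ and $-1$. A \emph{page} of an edge $ij$ is a vertex $k$ such that $ik$ and $jk$ both have the color of $ij$. Call a coloring of $K_{4n-2}$ \emph{extremal} if positive edges have at most $n-2$ pages and negative edges have at most $n-1$. Such a coloring has no positive $B_{n-1}$ and no negative $B_n$, so by \eqref{EqUB} it proves Conjecture \ref{Conj} for $n$.

For $a,b\in\{\pm1\}^N$ and $\epsilon=\pm1$, expanding $\frac14\sum_k(1+\epsilon a_k)(1+\epsilon b_k)$ gives
\begin{equation}\label{EqCount}
\#\{k:a_k=b_k=\epsilon\}=\tfrac14\Big(N+\epsilon\sum_k a_k+\epsilon\sum_k b_k+a\cdot b\Big).
\end{equation}
We draw two consequences. First, let $M$ be a symmetric Hadamard matrix of order $4n$ whose row $\infty$ is all ones. The other rows sum to zero, so for distinct $i,j\neq\infty$ the set
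\[
\Gamma_\epsilon(i,j)=\{k:M_{ik}=M_{jk}=\epsilon\}
\]
has exactly $n$ elements. Note that $\infty\in\Gamma_+(i,j)$.

\begin{lemma}\label{LemHad}
With $M$ as above, delete $\infty$ and another index $p$, and give each pair $ij$ of remaining indices the color $M_{ij}$. If $M_{ii}=-M_{pi}$ and $M_{jj}=-M_{pj}$, then $ij$ has at most $n-2$ pages if it is positive, and at most $n-1$ if it is negative.
\end{lemma}

\begin{proof}
Let $\epsilon=M_{ij}$. The pages of $ij$ are the elements of $\Gamma_\epsilon(i,j)$ other than $i,j,p,\infty$. If $M_{ii}=\epsilon$, this set contains $i$. If $M_{jj}=\epsilon$, it contains $j$. Otherwise $M_{pi}=M_{pj}=\epsilon$, and it contains $p$. When $\epsilon=1$ it also contains $\infty$.
\end{proof}

The second consequence is the criterion of \cite[Corollary 8]{CW}, with the signs reversed. It is needed only for Theorem \ref{ThmD}.

\begin{lemma}\label{LemSeidel}
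Let $\Sigma$ be a symmetric matrix of order $4n-2$ with zero diagonal and all other entries $\pm1$. If its row sums are $-1$ and $(\Sigma^2)_{ij}\le0$ for $i\ne j$, then coloring $ij$ by $\Sigma_{ij}$ is extremal.
\end{lemma}

\begin{proof}
Let $\epsilon=\Sigma_{ij}$, and drop coordinates $i$ and $j$ from rows $i$ and $j$. The resulting vectors have length $4n-4$, sums $-1-\epsilon$, and inner product $(\Sigma^2)_{ij}\le0$. By \eqref{EqCount}, the edge $ij$ has at most $n-1-(1+\epsilon)/2$ pages.
\end{proof}

Write $I$, $J$, and $\one$ for the identity matrix, the all-ones matrix, and the all-ones column. A \emph{conference graph} is a strongly regular graph with parameters $(q,\frac{q-1}2,\frac{q-5}4,\frac{q-1}4)$. The Paley graph is an example for each prime power $q\equiv1\pmod4$. The adjacency matrix $D$ of a conference graph satisfies $D^2+D=\frac{q-1}4(I+J)$, so its Seidel matrix $S=J-I-2D$ satisfies
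\begin{equation}\label{EqConf}
S\one=0,\qquad S^2=qI-J.
\end{equation}

Finally, let $r\equiv3\pmod4$ be a prime power and let $\chi$ be the quadratic character of $\F_r$, with $\chi(0)=0$. Then $\chi(-1)=-1$, and $\chi(2)=-1$ if $r\equiv3\pmod8$. The \emph{Paley matrix} $P_{xy}=\chi(x-y)$, indexed by $\F_r$, satisfies
\begin{equation}\label{EqPaley}
P^T=-P,\qquad P\one=0,\qquad PP^T=rI-J.
\end{equation}
The last identity holds because, for $x\ne y$, the ratio $(x-z)/(y-z)$ runs over $\F_r\setminus\{1\}$ as $z$ runs over $\F_r\setminus\{y\}$.

\section{Proofs of Main Results}\label{SecProofs}

\subsection{Theorem \ref{ThmMarked}}

\begin{proof}[Proof of Theorem \ref{ThmMarked}]
Let $H$ be marked of order $4\ell$. For $n=\ell$, apply Lemma \ref{LemHad} with $M=H$ and $p=0$.

For $n=2\ell$, take the symmetric Hadamard matrix
\[
M=\begin{pmatrix}H&H\\H&-H\end{pmatrix}
\]
of order $4n$, writing $i'$ for the second copy of an index $i$. Put $p=0'$, $u=0$, and $v=\infty'$. If $h$ is row $0$ of $H$, then rows $\infty,u,v,p$ of $M$ are
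\[
(\one^T,\one^T),\qquad (h,h),\qquad (\one^T,-\one^T),\qquad (h,-h).
\]
Since $H$ is marked, we read off
\begin{gather*}
M_{ii}=-M_{pi}=-M_{ui}M_{vi}\qquad\text{for } i\notin\{\infty,p,u,v\},\\
M_{uu}=M_{vv}=M_{up}=M_{vp}=-1,\qquad M_{uv}=1.
\end{gather*}
Delete $\infty$ and $p$, color each pair $ij$ by $M_{ij}$, and then \emph{recolor $uv$ negative}. Edges that miss both $u$ and $v$ keep their pages, so Lemma \ref{LemHad} covers them. The displayed relations for the entries are symmetric in $u$ and $v$, so it remains to check $uv$ and the edges $ui$ with $i\ne v$.
\begin{itemize}
\item The pages of $uv$ lie in $\Gamma_-(u,v)\setminus\{p\}$, which has $n-1$ elements.
\item If $ui$ is positive, its pages lie in $\Gamma_+(u,i)$. As $M_{ii}=-M_{vi}$, this set contains $i$ or $v$, and it also contains $\infty$. None of these is a page, since $uv$ is now negative. This leaves at most $n-2$ pages.
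\item If $ui$ is negative, its pages other than $v$ lie in $\Gamma_-(u,i)\setminus\{u,i\}$, and $u\in\Gamma_-(u,i)$. If $v$ is a page, then $M_{ii}=M_{vi}=-1$, so $i\in\Gamma_-(u,i)$ as well. Either way there are at most $n-1$ pages.
\end{itemize}
Hence the coloring is extremal.
\end{proof}

\subsection{Theorems \ref{ThmA} and \ref{ThmB}}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
Let $S$ be the Seidel matrix of a conference graph on $q$ vertices. Paley's second construction \cite{Paley,GS}, after normalization, gives the symmetric $\pm1$ matrix
\[
H=\begin{pmatrix}
1&1&\one^T&\one^T\\
1&-1&-\one^T&\one^T\\
\one&-\one&S+I&S-I\\
\one&\one&S-I&-S-I
\end{pmatrix}.
\]
It is a Hadamard matrix, since \eqref{EqConf} gives $S\one=0$ and $2J+(S+I)^2+(S-I)^2=(2q+2)I$. Because $S$ has zero diagonal, $H$ is marked by its first two indices. Theorem \ref{ThmMarked} with $4\ell=2q+2$ now gives both $n=(q+1)/2$ and $n=q+1$.
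\end{proof}

\subsection{Theorem \ref{ThmC}}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $P$ be the Paley matrix of $\F_Q$, and permute the columns of $P-I$ by $y\mapsto-y$. This gives the symmetric matrix $L$ with $L_{xy}=\chi(x+y)$ for $x+y\ne0$ and $L_{xy}=-1$ for $x+y=0$. By \eqref{EqPaley}, $L\one=-\one$ and $LL^T=(Q+1)I-J$. So
\[
H=\begin{pmatrix}1&\one^T\\ \one&L\end{pmatrix},
\]
indexed by $\{\infty\}\cup\F_Q$, is a symmetric Hadamard matrix; this is Paley's first construction. It is marked, since $H_{00}=-1$ and
\[
H_{xx}=\chi(2x)=-\chi(x)=-H_{0x}\qquad(x\in\F_Q^\times).
\]
Theorem \ref{ThmMarked} with $4\ell=Q+1$ gives $n=2\ell=(Q+1)/2$.
\end{proof}

\subsection{Theorem \ref{ThmD}}

Let $P$ be the Paley matrix of $\F_r$, and let $K$ be the group of the $m$ nonzero squares, so that $\F_r=K\sqcup(-K)\sqcup\{0\}$. Define matrices indexed by $K$:
\[
X_{st}=-\chi(s+t),\qquad Y_{st}=\chi(s-t).
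\]
Here $X$ is a symmetric $\pm1$ matrix and $Y$ is skew-symmetric. Their entries depend only on $t/s$, so $Y$ has equal row sums, which must be $0$. The rows of $P$ indexed by $K$ form the matrix $(\,Y\mid -X\mid\one\,)$. Therefore \eqref{EqPaley} yields
\begin{equation}\label{EqXY}
XJ=JX=J,\qquad YJ=0,\qquad XX^T+YY^T=rI-2J.
\end{equation}
Up to signs and the diagonal of $Y$, this is the pair of Szekeres \cite{Szekeres} used in \cite{CW}.

For $k\in K$, let $T_k$ be the permutation matrix of $s\mapsto ks$ on $K$. Then $T_kT_l^T=T_{k/l}$ and $\sum_{z\in\F_r^\times}T_{z^2}=2J$.

\begin{proof}[Proof of Theorem \ref{ThmD}]
We define three matrices indexed by $\F_r\times K$. In Kronecker products the first factor is indexed by $\F_r$ and the second by $K$. Let
\[
A=P\otimes Y,\qquad E=I\otimes J-J\otimes I,
\]
and let $C$ have the $m\times m$ blocks
\[
C_{xx}=-J,\qquad C_{xy}=XT_{(x-y)^2}\quad(x\ne y).
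\]
The matrices $E\pm A$ are symmetric, with zero diagonal and all other entries $\pm1$, and $C$ is a $\pm1$ matrix. We apply Lemma \ref{LemSeidel} to the matrix
\[
\Sigma=\begin{pmatrix}E+A&C\\C^T&E-A\end{pmatrix}
\]
of order $2mr=4n-2$.

The $((x,s),(y,t))$ entry of each of $A,E,C,C^T$ depends only on $y-x$ and $t/s$. These matrices therefore lie in the group algebra of the abelian group $\F_r\times K$. In particular, they commute, and each has all its row and column sums equal. Also $AE=0$, because $PJ=0$ and $YJ=0$. Hence
\begin{equation}\label{EqBlocks}
\Sigma^2=\begin{pmatrix}E^2+A^2+CC^T&2CE\\2(CE)^T&E^2+A^2+CC^T\end{pmatrix}.
\end{equation}

By \eqref{EqXY}, the blocks in each block row of $C$ add up to $-J+2XJ=J$. So $C$ has row sums $m$. As $E\pm A$ has row sums $m-r$, the row sums of $\Sigma$ are $2m-r=-1$. The same block sum shows that $C(J\otimes I)=J\otimes J$. Moreover, $C_{xy}J$ equals $J$ for $x\ne y$ and $-mJ$ for $x=y$, so
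\[
CE=C(I\otimes J)-J\otimes J=-(m+1)\,I\otimes J.
\]

The $(x,x')$ block of $CC^T$ is $\sum_yC_{xy}C_{x'y}^T$. For $x=x'$ it equals $mJ+(r-1)XX^T$. For $x\ne x'$, the terms $y=x$ and $y=x'$ each give $-J$. For the other $y$, the ratio $z=(x-y)/(x'-y)$ runs over $\F_r\setminus\{0,1\}$, so the block is
\[
-2J+\sum_{z\ne0,1}XT_{z^2}X^T=-2J+X(2J-I)X^T=-XX^T.
\]
This gives the first of the following identities, and the other two are immediate from the definitions and \eqref{EqPaley}:
\begin{align*}
CC^T&=(rI-J)\otimes XX^T+m\,I\otimes J,\\
A^2=AA^T&=(rI-J)\otimes YY^T,\\
E^2&=J\otimes(rI-2J)+m\,I\otimes J.
\end{align*}
By \eqref{EqXY}, their sum is $rI\otimes(rI-2J)+2m\,I\otimes J=r^2I-(r+1)\,I\otimes J$. Since $2(m+1)=r+1$, equation \eqref{EqBlocks} becomes
\[
\Sigma^2=r^2I-(r+1)\begin{pmatrix}I\otimes J&I\otimes J\\I\otimes J&I\otimes J\end{pmatrix}.
\]
No entry off the diagonal is positive, so Lemma \ref{LemSeidel} gives an extremal coloring.
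\end{proof}

\section{Discussion}\label{SecDisc}

The matrix in the proof of Theorem \ref{ThmC} also settles $n=(Q+1)/4$. The extremal graph is then simply the graph on $\F_Q^\times$ in which distinct $x$ and $y$ are adjacent when $x+y$ is a nonzero square. These values of $n$ match the Szekeres-type family that \cite{CW} credits to Turturean and to Aybar. Thus Theorem \ref{ThmC} is the double of that family in the same way that Theorem \ref{ThmB} is the double of Theorem \ref{ThmA}.

In the language of designs, a marked matrix is a Hadamard design with a polarity, together with a point $0$ such that the absolute points are exactly the other points lying off the polar block of $0$. The use of polarities of designs for Ramsey numbers goes back at least to Parsons \cite{Parsons}. In the proof of Theorem \ref{ThmD}, the matrix $E+A$ is modeled on the Belevitch product $W\otimes W+I\otimes J-J\otimes I$ of conference cores (see \cite{GS}).

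Our doubling step does not iterate as it stands, because the doubled matrix violates the diagonal condition at $u$ and $v$. A version that could be repeated would give new cases of Conjecture \ref{Conj}, as would marked Hadamard matrices of other orders.

\end{document}
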